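\documentclass[12pt, reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The conifold Riemann-Hilbert problem with arbitrary constant term}
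\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridgeland solved the Donaldson-Thomas Riemann-Hilbert problem of the resolved conifold when its constant term is trivial on the classes of compactly-supported sheaves. We find all constant terms for which a solution exists, and express the solutions as products of gamma functions. We also determine when the problem can be solved without the growth condition at infinity, and give a formula for the least order of growth in terms of continued fractions.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{RHDT} Bridgeland attached a Riemann-Hilbert problem to the Donaldson-Thomas invariants of a stability condition. The problem also depends on a point $\xi$ of a twisted torus, called the constant term, which prescribes the behaviour of the solution at the origin. For the resolved conifold he solved it in \cite[Theorem 1.1]{Con}, assuming that $\xi$ is trivial on the classes of compactly-supported sheaves, and left the general case open \cite[Section 3.3]{Con}. In this paper we settle the question for all $\xi$. The assumption cannot simply be dropped. Instead, the single point it allows is replaced by a countable union of circles, and away from these there is no solution. For unitary $\xi$ the obstruction comes from small divisors, and we measure it exactly.

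\subsection{The Riemann-Hilbert problem}

The resolved conifold is the total space of $\O_{\bP^1}(-1)^{\oplus 2}$. We write $C$ for its zero-section. The classes of compactly-supported sheaves span a lattice $\Gamma_{\leq 1}=\bZ\beta\oplus\bZ\delta$, in which $\O_C(n)$ has class $\beta-n\delta$. The nonzero BPS invariants are
\begin{equation}\label{omega}
\Omega(\pm\beta+n\delta)=1\quad (n\in\bZ),\qquad \Omega(n\delta)=-2\quad (n\in\bZ\setminus\{0\}).
\end{equation}
A point of the space
\[M=\big\{(v,w)\in\bC^2: w\neq 0\text{ and } v/w\notin\bZ\big\}\]
defines a central charge by $Z(\beta)=2\pi iv$ and $Z(\delta)=2\pi iw$. The constant term is a twisted character of the doubled lattice $\Gamma_{\leq 1}\oplus\Gamma_{\leq 1}^\vee$, but only the two values
\[\xi(\beta)=e^{2\pi i\theta},\qquad \xi(\delta)=e^{2\pi i\phi}\]
play a role. We call $\xi$ \emph{unitary} if $\theta$ and $\phi$ are real. The case solved in \cite{Con} is $\theta=\phi=0$.

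The components of a solution indexed by $\Gamma_{\leq 1}$ are forced to be elementary exponentials. What remains to be found is a pair of holomorphic functions
\[\Psi_{r,\beta^\vee},\ \Psi_{r,\delta^\vee}\colon \bH_r\to\bC^*\]
on the half-plane centered on each non-active ray $r$. They must jump in a prescribed way as $r$ varies, tend to $1$ as $t\to 0$, and be bounded above and below by powers of $|t|$ as $t\to\infty$. The precise statement is Problem \ref{prob}. If these two functions are allowed zeroes and poles, all else being unchanged, we speak of a \emph{meromorphic solution}.

\begin{thm}\label{main}
Fix a point $(v,w)\in M$ and any constant term $\xi$. The following are equivalent:
\begin{itemize}
\item[(i)] the Riemann-Hilbert problem has a solution;
\item[(ii)] it has a meromorphic solution;
\item[(iii)] $|\xi(\delta)|=1$, and $\xi(\beta+n\delta)=1$ for some $n\in\bZ$.
\end{itemize}
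When these hold, the solution in {\rm (i)} is unique, and is an explicit convergent product of gamma functions.
\end{thm}

We call $\xi$ \emph{resonant} if it satisfies (iii), that is, if $\phi\in\bR$ and $\theta\in\bZ+\bZ\phi$. Geometrically, $\xi$ is unitary and takes the value $1$ on one of the spherical objects $\O_C(n)$. No Diophantine condition on $\phi$ is needed for either implication.

To display the solution, change basis so that $\xi(\beta)=1$, and put
\[\Lambda(z,\eta)=\frac{e^z\,\Gamma(z+\eta)}{\sqrt{2\pi}\; z^{z+\eta-\frac12}},\qquad \Lambda_n(u)=\Lambda\Big(-\frac{u}{t},\{n\phi\}\Big),\]
where $\{\,\cdot\,\}$ is the fractional part. If $\Im(v/w)>0$, and $r$ lies between $Z(\beta-\delta)$ and $Z(\beta)$, then
\begin{equation}\label{explicit}
\Psi_{r,\beta^\vee}=\frac{1}{\Lambda_0(v)}\prod_{n\geq 1}\frac{\Lambda_n(nw-v)}{\Lambda_n(nw+v)},\qquad
\Psi_{r,\delta^\vee}=\prod_{n\geq 1}\bigg(\frac{\Lambda_n(nw)^2}{\Lambda_n(nw+v)\,\Lambda_n(nw-v)}\bigg)^{n}.
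\end{equation}
By uniqueness, for $\phi=0$ these are the modified double and triple sine functions of \cite{Con}.

\subsection{The order of growth}

Following \cite{BT}, we call a holomorphic solution of the problem with the condition at $\infty$ omitted a \emph{weak solution}. Its \emph{order} is the infimum of the numbers $\sigma>0$ such that each $\log|\Psi_{r,\lambda}(t)|$ is $O(|t|^\sigma)$ as $t\to\infty$.

Let $\xi$ be unitary, and write $\|\cdot\|$ for the distance to the nearest integer. If $\phi$ is irrational, let $Q_k$ be the denominators of its continued fraction convergents, and set
\begin{equation}\label{rho}
\rho(\xi)=\limsup_{k\to\infty}\ \frac{\log^+\big(Q_{k+1}^2\,\|Q_k\theta\|^2/Q_k\big)}{\log (Q_kQ_{k+1})}\in[0,2].
\end{equation}
If $\phi$ is rational, set $\rho(\xi)=0$ when $\xi$ is resonant, and $\rho(\xi)=2$ otherwise.

\begin{thm}\label{order}
Fix a point $(v,w)\in M$ and any constant term $\xi$.
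\begin{itemize}
\item[(i)] A weak solution exists if and only if $\xi$ is unitary.
\item[(ii)] In that case every weak solution has order at least $\rho(\xi)$, and there is one of order exactly $\rho(\xi)$. It is unique if $\rho(\xi)<1$.
\item[(iii)] If $\xi$ is unitary but not resonant, and $\phi$ is irrational with irrationality exponent $\mu$, then
\[1/\mu\leq\rho(\xi)\leq 2-3/\mu.\]
\end{itemize}
\end{thm}

Almost every real $\phi$ has $\mu=2$. For such $\phi$, and every real $\theta$, there is therefore a unique weak solution of order less than $1$. It has polynomial growth if $\theta\in\bZ+\bZ\phi$, and order exactly $\frac12$ if not. For Liouville numbers $\phi$ there are non-resonant constant terms with $\rho(\xi)=0$ (Example \ref{liou}), so Theorem \ref{main} does not follow from Theorem \ref{order}.

\subsection{The $\tau$-function}

The $\tau$-function of \cite[Theorem 1.2]{Con} extends to all the cases in which a solution exists. We write $B_k(x)$ for the Bernoulli polynomials, and $\bar B_k(x)=B_k(\{x\})$.

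\begin{thm}\label{tau}
Suppose that $\xi(\beta)=1$ and $\phi\in\bR$. There are functions $\tau_r(v,w,t)$, homogeneous of degree $0$, such that the solutions of Theorem \ref{main} satisfy
\begin{equation}\label{taueq}
\frac{\partial}{\partial t}\log\Psi_{r,\beta^\vee}=-\frac{\partial}{\partial v}\log\tau_r,\qquad
\frac{\partial}{\partial t}\log\Psi_{r,\delta^\vee}=-\frac{\partial}{\partial w}\log\tau_r.
\end{equation}
Up to a term independent of $t$, the asymptotic expansion of $\log\tau_r$ as $t\to0$ is
\[\frac{\log t}{12}+\sum_{k\geq 3}\frac{t^{k-2}}{k(k-2)}\Bigg(\frac{B_k(0)}{v^{k-2}}+\sum_{n\geq1}\bar B_k(n\phi)\bigg(\frac{1}{(nw+v)^{k-2}}+\frac{1}{(nw-v)^{k-2}}-\frac{2}{(nw)^{k-2}}\bigg)\Bigg).\]
\end{thm}

For $\phi=0$ the positive degree terms are those of the topological string free energy \cite{Con}. Thus $\tau_r$ deforms Bridgeland's non-perturbative partition function by an angle $\phi$.

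\subsection{Relation to earlier work}

For finite uncoupled BPS structures, Barbieri \cite{Ba} introduced the function $\Lambda(z,\eta)$, extending the case $\eta=0$ used in \cite{RHDT}. She showed that holomorphic solutions can fail to exist, but that meromorphic ones exist for every $\xi$. Theorem \ref{main} shows that the latter statement is false for the conifold.

In \cite{Geom} Bridgeland proposed formulae for the conifold with general $\xi$, by shifting the arguments of the multiple sine functions by multiples of $t$. Alexandrov and Pioline \cite{AP} observed that these have an essential singularity at a finite value of $t$. They weakened the meromorphy requirement, remarking that this is necessary, and produced further solutions of the weakened problem using various summation prescriptions. Theorem \ref{main} says exactly when a weakening is unavoidable. A formal product of Barbieri's functions is also the starting point of \cite{AP}, but there the fractional parts are discarded. We keep them, and this is what gives holomorphic functions on whole half-planes.

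The results of \cite{Con} have also been developed in other directions: Borel summation \cite{ASTT}, quantization \cite{Ch}, elliptic threefolds \cite{BT} and flopping contractions \cite{Ko}. For a different BPS structure, coming from an orientifold, Chuang and Tseng \cite{CT} found a failure of polynomial growth along a limit of active rays. Our obstruction lies along such a ray too.

The condition $\theta\in\bZ+\bZ\phi$ is the one in Kesten's theorem on bounded remainder intervals \cite{Ke}. Petersen \cite{Pe} showed that for irrational $\phi$ it is equivalent to the convergence of $\sum m^{-2}\sin^2(\pi m\theta)/\sin^2(\pi m\phi)$. Our proofs rest on a relative of this series, the sum $S(T)$ of Section \ref{dio}. The key observation is that the main part of the logarithm of the jump across the ray through $Z(\delta)$ is the derivative of a function with positive real part. This rules out cancellation between small divisors, and shows that $S(T)$ controls the growth from below as well as from above.

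\section{The conifold Riemann-Hilbert problem}\label{setup}

In this section we state the problem precisely and make some elementary reductions.

\subsection{Statement of the problem}

A class $\gamma\in\Gamma_{\leq1}$ is active if $\Omega(\gamma)\neq0$, and a ray in $\bC^*$ is active if it contains $Z(\gamma)$ for such a class. For a ray $r=\bR_{>0}\cdot\zeta$ we put $\bH_r=\{t:\Re(t/\zeta)>0\}$. Let $(\beta^\vee,\delta^\vee)$ be the basis dual to $(\beta,\delta)$. Extend $Z$ arbitrarily to the doubled lattice, and write
\[X_\gamma(t)=\xi(\gamma)\,e^{-Z(\gamma)/t}.\]

The problem of \cite[Section 2.4]{Con} asks for maps $\Phi_r$ from $\bH_r$ to the twisted torus $\bT$, with components $\Phi_{r,\gamma}$. The components with $\gamma\in\Gamma_{\leq1}$ do not jump, and as recalled there, this forces $\Phi_{r,\gamma}=X_\gamma$. Write the other two components as $\Phi_{r,\lambda}=X_\lambda\cdot\Psi_{r,\lambda}$. By the formulae for the BPS automorphisms in \cite[Section 3.2]{Con}, the problem is then equivalent to the following one.

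\begin{problem}\label{prob}
For each non-active ray $r$, and each $\lambda\in\{\beta^\vee,\delta^\vee\}$, find a holomorphic function $\Psi_{r,\lambda}\colon\bH_r\to\bC^*$, subject to three conditions.
\begin{itemize}
\item[(RH1)] If non-active rays $r_1,r_2$, in clockwise order, bound an acute sector $\Delta$, then
\[\Psi_{r_1,\lambda}(t)=\Psi_{r_2,\lambda}(t)\cdot\prod_{Z(\gamma)\in\Delta}\big(1-X_\gamma(t)\big)^{\Omega(\gamma)\lambda(\gamma)}\]
for all sufficiently small $t\in\bH_{r_1}\cap\bH_{r_2}$.
\item[(RH2)] $\Psi_{r,\lambda}(t)\to1$ as $t\to0$ in $\bH_r$.
\item[(RH3)] For each $r$ there is $k>0$ such that $|t|^{-k}<|\Psi_{r,\lambda}(t)|<|t|^k$ for all large $t\in\bH_r$.
\end{itemize}
\end{problem}

A meromorphic solution is a system of meromorphic functions $\Psi_{r,\lambda}$ satisfying (RH1)--(RH3). A weak solution is a system of holomorphic $\bC^*$-valued functions satisfying (RH1) and (RH2).

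\begin{remark}\label{sub}
The union of the active rays is closed in $\bC^*$. So by (RH1), the functions attached to a non-active ray $r$ agree on overlaps with those attached to nearby rays $r',r''$ on either side of it. Since $\bH_r$ is covered by closed subsectors of $\bH_{r'}$ and $\bH_{r''}$, limits and growth estimates need only be checked on closed subsectors.
\end{remark}

\begin{lemma}\label{unique}
There is at most one weak solution of order less than $1$.
\end{lemma}

\begin{proof}
By (RH1) and (RH2), the ratios of two weak solutions glue, for each $\lambda$, to a function $\exp E(t)$ with $E$ entire and $E(0)=0$. If $\Re E(t)=O(|t|^\sigma)$ with $\sigma<1$, then $E$ is constant.
\end{proof}

\subsection{Normalisations}\label{norm}

The invariants \eqref{omega} take the same form in any basis $(\pm\beta+n\delta,\pm\delta)$. Such a change of basis makes an invertible monomial change in the two unknown functions, and preserves the properties of being unitary or resonant. The substitution $\beta\mapsto\beta+n\delta$ also preserves $\rho(\xi)$, because it changes $Q_{k+1}\|Q_k\theta\|$ by at most $|n|$.

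The problem is unchanged if $Z$ and $t$ are rescaled together. Except in Section \ref{tausec}, we therefore assume that
\[Z(\delta)=1,\qquad Z(\beta)=a=v/w\in\bC\setminus\bZ.\]
The active rays can then accumulate only at $\pm\bR_{>0}$. For $n\in\bZ$ we let $G_n$ be the set of active classes among $\beta+n\delta$, $-\beta+n\delta$ and $n\delta$.

The constants implied by the symbols $O$, $\lesssim$ and $\asymp$ may depend on $a$, on $\xi$, and on any rays, closed sectors and exponents which have been fixed.

\section{Products of gamma functions}\label{gamma}

In this section we construct weak solutions for unitary $\xi$, and solutions and $\tau$-functions for resonant $\xi$.

\subsection{The modified gamma function}

For $z\in\bC\setminus\bR_{\leq0}$ and $\eta\in[0,1]$, the logarithm of Barbieri's function is
\[L(z,\eta)=\log\Gamma(z+\eta)-\big(z+\eta-\tfrac12\big)\log z+z-\tfrac12\log2\pi,\]
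with the branches which are real for $z>0$. Since $L(z,0)=L(z,1)$, we can view $\eta$ as a point of $\bR/\bZ$. Primes denote derivatives in $z$. The first two parts of the next result are as in \cite[Section 3]{Ba}.

\begin{lemma}\label{L}
The following hold, with {\rm (i)} and {\rm (iii)} uniform in $\eta$ and on any sector $|\arg z|\leq\pi-\kappa$.
\begin{itemize}
\item[(i)] As $z\to\infty$ one has $L(z,\eta)\sim\sum_{k\geq2}\frac{(-1)^k\bar B_k(\eta)}{k(k-1)}\,z^{1-k}$.
\item[(ii)] If $\Im z>0$ then $L(z,\eta)+L(-z,-\eta)=-\log\big(1-e^{2\pi i(z+\eta)}\big)$.
\item[(iii)] There are bounds
\[|L|\lesssim\log\Big(1+\frac1{|z|}\Big),\qquad |L'|\lesssim\frac{1}{|z|(1+|z|)},\qquad |L''|\lesssim\frac{1}{|z|^2(1+|z|)}.\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Stirling's series \cite[Section 13.6]{WW}. By Cauchy's estimates it can be differentiated term by term. The exponential of (ii) is Euler's reflection formula for $\Gamma(z+\eta)\Gamma(1-z-\eta)$, and both sides of (ii) tend to $0$ as $z\to i\infty$.

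The bound on $L'$ follows from (i) when $|z|\geq1$. When $|z|\leq1$ and $\eta\in[0,1]$ write
\[L'(z,\eta)=\frac{\Gamma'}{\Gamma}(z+\eta+2)-\frac1{z+\eta}-\frac1{z+\eta+1}-\log z-\frac{\eta-\frac12}{z}.\]
Each term is $O(1/|z|)$, since $|z+y|\gtrsim|z|$ on the sector, uniformly for $y\geq0$. The bound on $L''$ follows from Cauchy's estimate on a slightly larger sector, and the bound on $L$ by integrating $L'$ along a ray to $\infty$.
\end{proof}

\subsection{Weak solutions}

Let $\xi$ be unitary. For $\gamma\in\Gamma_{\leq1}$ define $\eta_\gamma\in\bR/\bZ$ and $z_\gamma$ by
\[\xi(\gamma)=e^{2\pi i\eta_\gamma},\qquad z_\gamma=-\frac{Z(\gamma)}{2\pi it},\qquad\text{so that}\quad X_\gamma=e^{2\pi i(z_\gamma+\eta_\gamma)}.\]
For a non-active ray $r=\bR_{>0}\cdot\zeta$, let $\Gamma_r$ be the set of active classes with $\Im(Z(\gamma)/\zeta)<0$. It contains one class from each active pair $\pm\gamma$. If $t\in\bH_r$, all the points $z_\gamma$ with $\gamma\in\Gamma_r$ lie in the half-plane
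\begin{equation}\label{half}
|\arg z+\arg(t/\zeta)|<\pi/2.
\end{equation}
As $t$ varies in a closed subsector of $\bH_r$, these half-planes stay in a fixed sector $|\arg z|\leq\pi-\kappa$, so Lemma \ref{L} applies uniformly.

We shall write $\Psi_{r,\lambda}=\exp\lambda(Y_r)$, with $Y_r$ taking values in $\Gamma_{\leq1}\otimes\bC$. Suppose that non-active rays $r_1,r_2$, in clockwise order, bound a sector $\Delta$ of angle less than $\pi$. Define
\[J_\Delta(t)=\sum_{Z(\gamma)\in\Delta}\Omega(\gamma)\log\big(1-X_\gamma(t)\big)\cdot\gamma,\qquad t\in\bH_{r_1}\cap\bH_{r_2}.\]
Here each $|X_\gamma(t)|<1$, and the terms decay exponentially. Condition (RH1) will follow from the relations
\begin{equation}\label{add}
Y_{r_1}-Y_{r_2}=J_\Delta.
\end{equation}

\begin{prop}\label{weak}
Let $\xi$ be unitary, and put $\tilde L(z,\eta)=L(z,\eta)-\bar B_2(\eta)/(2z)+\bar B_3(\eta)/(6z^2)$. The series
\[\tilde Y_r(t)=-\sum_{\gamma\in\Gamma_r}\Omega(\gamma)\,\tilde L(z_\gamma,\eta_\gamma)\cdot\gamma\]
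define holomorphic functions on $\bH_r$ which satisfy \eqref{add}, and $|\tilde Y_r(t)|\lesssim|t|^{5/2}$ throughout each closed subsector. In particular they give a weak solution.
\end{prop}

\begin{proof}
By Lemma \ref{L} we have $|\tilde L|\lesssim\min(|z|^{-2},|z|^{-3})\leq|z|^{-5/2}$. So the classes in $G_n$ contribute $O\big(|t|^{5/2}(1+|n|)^{-3/2}\big)$, which gives the convergence and the bound.

The terms removed from $L$ are odd under $(z,\eta)\mapsto(-z,-\eta)$, so $\tilde L$ also satisfies Lemma \ref{L}(ii). One passes from $\Gamma_{r_1}$ to $\Gamma_{r_2}$ by replacing each class $\gamma$ with $Z(\gamma)\in\Delta$ by $-\gamma$. For these classes $\Im z_\gamma>0$ on $\bH_{r_1}\cap\bH_{r_2}$. Hence
\[\tilde Y_{r_1}-\tilde Y_{r_2}=-\sum_{Z(\gamma)\in\Delta}\Omega(\gamma)\big(\tilde L(z_\gamma,\eta_\gamma)+\tilde L(-z_\gamma,-\eta_\gamma)\big)\cdot\gamma=J_\Delta.\qedhere\]
\end{proof}

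\subsection{The solution in the resonant case}

If $\xi$ is resonant, we can choose the basis so that $\xi(\beta)=1$. For $n\neq0$ the three classes in $G_n$ then have the same $\eta_\gamma=n\phi$, and their BPS invariants add up to zero. This makes the correction terms in $\tilde L$ unnecessary. The importance of the relation $1+1-2=0$ when $\theta=\phi=0$ was pointed out in \cite{AP}.

\begin{prop}\label{sol}
Suppose that $\xi(\beta)=1$ and $\phi\in\bR$. The series
\begin{equation}\label{Y}
Y_r(t)=-\sum_{n\in\bZ}\bigg(\sum_{\gamma\in G_n\cap\Gamma_r}\Omega(\gamma)\,L(z_\gamma,n\phi)\cdot\gamma\bigg)
\end{equation}
converge absolutely and locally uniformly on $\bH_r$, and the functions $\Psi_{r,\lambda}=\exp\lambda(Y_r)$ solve Problem \ref{prob}.
\end{prop}

\begin{proof}
Let $t$ lie in a closed subsector of $\bH_r$. By Lemma \ref{L}(iii), any single class contributes $O(\log(1+|t|))$. Since $r\neq\pm\bR_{>0}$, all but finitely many of the sets $G_n$ are either contained in $\Gamma_r$ or disjoint from it. Suppose that $G_n\subset\Gamma_r$ and $|n|>2|a|$. Writing $z=z_{n\delta}$, and omitting the argument $n\phi$, the $n$th bracket is
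\[\big(L(z+z_\beta)-L(z-z_\beta)\big)\cdot\beta+n\big(L(z+z_\beta)+L(z-z_\beta)-2L(z)\big)\cdot\delta.\]
The segment from $z-z_\beta$ to $z+z_\beta$ lies in the half-plane \eqref{half}. Its points have modulus $\asymp|n|/|t|$, and its length is $\asymp1/|t|$. The bounds on $L'$ and $L''$ therefore show that both coefficients are
\[O\bigg(\frac{1}{|n|\,(1+|n|/|t|)}\bigg).\]
Summing over $n$ gives the convergence, and the bound $|Y_r(t)|\lesssim\log(1+|t|)$ on the whole subsector. By Remark \ref{sub}, this will give (RH2) and (RH3) once (RH1) is known. To prove \eqref{add}, apply the computation in Proposition \ref{weak} to the partial sums over $|n|\leq K$, and let $K\to\infty$.
\end{proof}

For the ray considered in the introduction, $\Gamma_r$ consists of $\beta$ and the sets $G_n$ with $n\geq1$, so \eqref{Y} becomes \eqref{explicit}.

\subsection{The $\tau$-function}\label{tausec}

\begin{proof}[Proof of Theorem \ref{tau}]
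Let $U(z,\eta)$ be the primitive of $zL'(z,\eta)$ whose expansion at $\infty$ is
\begin{equation}\label{U}
U(z,\eta)\sim-\frac{\bar B_2(\eta)}{2}\log z+\sum_{k\geq3}\frac{\bar B_k(\eta)}{k(k-2)}\,(-z)^{2-k}.
\end{equation}
On the open set of triples $(v,w,t)$ for which $r$ is non-active and $t\in\bH_r$, the set $\Gamma_r$ is locally constant. There we define
\[\log\tau_r=\sum_{n\in\bZ}\bigg(\sum_{\gamma\in G_n\cap\Gamma_r}\Omega(\gamma)\,U(z_\gamma,n\phi)\bigg),\qquad z_\gamma=-\frac{\beta^\vee(\gamma)\,v+\delta^\vee(\gamma)\,w}{t}.\]
For large $|n|$ the bracket is zero or a second difference of $U$. Since $U''=O(|z|^{-2})$, it is locally uniformly $O(n^{-2})$. So the series converges and can be differentiated term by term. The relations \eqref{taueq} follow by comparison with \eqref{Y}, because
\[\frac{\partial}{\partial v}U(z_\gamma,\eta)=-\frac{\beta^\vee(\gamma)}{t}\,z_\gamma L'(z_\gamma,\eta)=\beta^\vee(\gamma)\,\frac{\partial}{\partial t}L(z_\gamma,\eta),\]
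and similarly for $w$.

If we truncate \eqref{U} after the term $k=K\geq3$, the remainder is $O(|z|^{1-K})$, and its sum over $\Gamma_r$ is $O(|t|^{K-1})$. So the expansion can be summed term by term. The expressions $\bar B_k(\eta_\gamma)(-z_\gamma)^{2-k}$ for $k\geq2$ are unchanged under $\gamma\mapsto-\gamma$. In computing the coefficients of $\log t$ and $t^{k-2}$ we may therefore replace $\Gamma_r$ by $\{\beta\}\cup\bigcup_{n\geq1}G_n$. This gives the stated series.
\end{proof}

\section{A Diophantine sum}\label{dio}

In this section $\xi$ is unitary. We study the growth of
\[S(T)=\sum_{1\leq m\leq T}\frac1m\cdot\frac{\|m\theta\|^2}{\|m\phi\|^2+m^2/T^2}\]
as $T\to\infty$. It is always $O(T^2)$. If $\xi$ is resonant then $\|m\theta\|\lesssim\|m\phi\|$, and so $S(T)=O(\log T)$. If $\phi$ is rational with denominator $b$, and $\xi$ is not resonant, then $\|b\theta\|\neq0$, and the term $m=b$ shows that
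\begin{equation}\label{rat}
S(T)\asymp T^2.
\end{equation}

\subsection{Continued fractions}

Suppose that $\phi$ is irrational, with partial quotients $A_k$ and convergents $P_k/Q_k$, and put $d_k=Q_k\phi-P_k$. We use the following standard facts \cite{Kh}. One has $Q_{k+1}=A_{k+1}Q_k+Q_{k-1}$, the $d_k$ obey the same recursion, and
\[Q_kd_{k-1}-Q_{k-1}d_k=\pm1,\qquad \frac1{2Q_{k+1}}<|d_k|<\frac1{Q_{k+1}}.\]
If $0<m<Q_k$ then $\|m\phi\|\geq|d_{k-1}|$. A reduced fraction $c/b$ with $|\phi-c/b|<1/(2b^2)$ is a convergent.

Choose $\epsilon_k\in[-\frac12,\frac12]$ congruent to $Q_k\theta$ modulo $1$, and put
\[T_k=Q_kQ_{k+1},\qquad N_k=Q_{k+1}|\epsilon_k|,\qquad e_k=\epsilon_{k+1}-A_{k+1}\epsilon_k-\epsilon_{k-1}.\]
Then $e_k\in\bZ$ and $T_{k+1}\geq2T_k$, and \eqref{rho} reads $\rho(\xi)=\limsup\,\log^+(N_k^2/Q_k)/\log T_k$.

The next lemma is a form of the Ostrowski expansion. Its second part is known: see Kraaikamp and Liardet \cite{KL}, and also Larcher \cite{La}. We include the short proof.

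\begin{lemma}\label{ostr}
\begin{itemize}
\item[(i)] There are integers $n_k$ and real numbers $y_k\to0$ such that
\[\theta\equiv n_k\phi+y_k\pmod 1,\qquad |n_{k+1}-n_k|=Q_k|e_k|,\qquad |y_{k+1}-y_k|=|d_ke_k|.\]
\item[(ii)] If $\xi$ is not resonant, then $N_k\geq Q_k/3$ for infinitely many $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $(n_k,y_k)$ by the equations $n_kd_j+y_kQ_j=\epsilon_j$ for $j=k-1,k$. The determinant is $\pm1$, so
\[n_k=\pm(Q_k\epsilon_{k-1}-Q_{k-1}\epsilon_k)\in\bZ,\qquad y_k=\pm(d_{k-1}\epsilon_k-d_k\epsilon_{k-1})\to0.\]
The number $\theta-n_k\phi-y_k$ becomes an integer when multiplied by either of the coprime integers $Q_{k-1},Q_k$, so it is an integer. By the recursion, the pair $(n_{k+1}-n_k,\,y_{k+1}-y_k)$ solves the equations for $j=k,k+1$ with right-hand sides $0$ and $e_k$. This proves (i).

If $N_k<Q_k/3$ for all large $k$, then $A_{k+1}|\epsilon_k|<1/3$ for all large $k$. Hence eventually $|e_k|<1$, and so $e_k=0$. Then $y_k$ is eventually constant, hence zero, and $\xi$ is resonant.
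\end{proof}

\subsection{Growth of the sum}

\begin{prop}\label{Sone}
Suppose that $\phi$ is irrational.
\begin{itemize}
\item[(i)] One has $\liminf_{T\to\infty}S(T)/T=0$.
\item[(ii)] If $\xi$ is not resonant then $\limsup_{T\to\infty}S(T)/\log T=\infty$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), take $Q=Q_k$ and $T=Q^{5/2}$. We have $\|m\phi\|>1/(2Q)$ for $0<m<Q$. So the positive integers $m$ with $\|m\phi\|<1/(4Q)$ are at least $Q$, and any two differ by at least $Q$. Their contribution to $S(T)$ is at most $\sum_{j\geq1}T^2/(jQ)^3\lesssim Q^2$. The other terms contribute $O(Q^2\log T)$. Thus $S(T)\lesssim T^{4/5}\log T$ along this sequence.

For (ii), take a large $k$ with $N_k\geq Q_k/3$, and put $R=1/(2|\epsilon_k|)=Q_{k+1}/(2N_k)$. Then $1\leq R\leq Q_{k+1}$. For $m=jQ_k$ with $1\leq j\leq R$ we have
\[\|m\theta\|=j|\epsilon_k|,\qquad \|m\phi\|\leq j/Q_{k+1}=m/T_k\leq1.\]
Keeping only these terms gives $S(T_k)\geq HN_k^2/(2Q_k)$, where $H=\sum_{j\leq R}1/j\geq\max(1,\log R)$. On the other hand
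\[\log T_k\leq2\log Q_{k+1}=2\log R+2\log(2N_k)\leq2H\big(1+\log(2N_k)\big).\]
Therefore
\[\frac{S(T_k)}{\log T_k}\geq\frac{N_k^2}{4Q_k(1+\log(2N_k))}\geq\frac{N_k}{12(1+\log(2N_k))}.\]
This tends to $\infty$ along the indices provided by Lemma \ref{ostr}(ii).
\end{proof}

The factor $H$, which comes from the multiples of $Q_k$, is what makes part (ii) hold however fast the $Q_k$ grow.

\begin{prop}\label{Stwo}
For every unitary $\xi$ one has $\limsup_{T\to\infty}\log^+S(T)/\log T=\rho(\xi)$.
\end{prop}

\begin{proof}
Rational $\phi$ were treated at the start of the section, so let $\phi$ be irrational. The term $m=Q_k$ gives $S(T_k)\geq N_k^2/(2Q_k)$, so the left-hand side is at least $\rho(\xi)$. It is also at most $2$. It remains to show that $S(T)\lesssim T^\sigma\log^3T$ when $\rho(\xi)<\sigma<2$. For such $\sigma$, and all large $k$,
\begin{equation}\label{hyp}
N_k^2\leq Q_kT_k^\sigma.
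\end{equation}

Given $m\leq T$, let $l$ be the integer nearest to $m\phi$, and write $l/m=c/b$ in lowest terms. Put $m=jb$ and $u=|\phi-c/b|$. Then $\|m\phi\|=mu$ and $\|m\theta\|\leq j\|b\theta\|$. Summing over $j$ gives
\[S(T)\leq(1+\log T)\sum_{c/b}W(c/b),\qquad W(c/b)=\frac{\|b\theta\|^2}{b^3(u^2+T^{-2})},\]
where $c/b$ runs over the reduced fractions with $b\leq T$ and $u\leq\frac12$. There are $O(\log T)$ convergents among these, and by \eqref{hyp} each satisfies
\[W(P_k/Q_k)\leq\frac{N_k^2}{Q_k}\Big(\frac14+\frac{T_k^2}{T^2}\Big)^{-1}\lesssim T_k^\sigma\min\Big(1,\frac{T^2}{T_k^2}\Big)\leq T^\sigma.\]

The other fractions have $u\geq1/(2b^2)$. We claim that they satisfy
\begin{equation}\label{claim}
\|b\theta\|\lesssim T^\sigma\, b\,(u+1/T).
\end{equation}
If $\sigma\geq\frac12$ this holds because $b(u+1/T)\geq2b\sqrt{u/T}\geq T^{-1/2}$. If $\sigma<\frac12$, then \eqref{hyp} gives $\epsilon_k^2\leq Q_{k+1}^{2\sigma-1}\to0$. So for large $k$ we have $|e_k|\leq A_{k+1}|\epsilon_k|+\frac12$. When $e_k\neq0$ it follows that $Q_k\leq Q_k|e_k|\leq2N_k$, and then \eqref{hyp} gives $N_k\leq2T_k^\sigma$. Thus for all large $k$
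\[Q_k|e_k|\leq4T_k^\sigma,\qquad |d_ke_k|\leq4T_k^{\sigma-1}.\]
Now choose $k$ with $T_{k-1}<T\leq T_k$. Summing the differences in Lemma \ref{ostr}(i), and using $T_{j+1}\geq2T_j$, we find that $|n_k|\lesssim T^\sigma$ and $|y_k|\lesssim T^{\sigma-1}$. Since $\|b\theta\|\leq|n_k|\,bu+b\,|y_k|$, this proves \eqref{claim}.

As $\|b\theta\|^2\leq\|b\theta\|$, we deduce that $W(c/b)\lesssim T^\sigma/(b^2u)$. Divide these fractions into $O(\log^2T)$ dyadic ranges $b_0\leq b<2b_0$, $u_0\leq u<2u_0$. A non-empty range has $b_0^2u_0\geq1/16$, and its fractions are at least $1/(4b_0^2)$ apart, so it contains $O(b_0^2u_0)$ of them. Each range therefore contributes $O(T^\sigma)$, as required.
\end{proof}

\begin{ex}\label{liou}
Choose $\phi$ with $\log Q_{k+1}/\log Q_k\to\infty$. Put $\theta=\sum c_kd_k$, where the integers $c_k\geq0$ satisfy $c_k=o(A_{k+1})$. Since $Q_kd_j\equiv Q_jd_k$ modulo $1$, we have
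\[Q_k\theta\equiv d_k\sum_{j\leq k}c_jQ_j+Q_k\sum_{j>k}c_jd_j=c_kQ_kd_k+O(Q_k/Q_{k+1}).\]
Hence $\rho(\xi)=2\limsup\,\log^+c_k/\log Q_{k+1}$. The choices $c_k\in\{0,1\}$ give uncountably many $\theta$ with $\rho(\xi)=0$, of which only countably many are resonant. Taking $c_k=\lfloor A_{k+1}^{\alpha}\rfloor$ with $0<\alpha<1$ gives $\rho(\xi)=2\alpha$. Together with the case of rational $\phi$, this shows that every value in $[0,2]$ occurs for a non-resonant constant term.
\end{ex}

\section{Growth of the jumps}\label{jumps}

In this section we compare the jumps in Problem \ref{prob} with the sum $S(T)$. We use the notation
\[s=1/t,\qquad x=X_\beta=\xi(\beta)\,e^{-as},\qquad q=X_\delta=\xi(\delta)\,e^{-s}.\]
If $\phi$ is real, and $s$ lies in a closed subsector of the half-plane $\Re s>0$, then for $m\geq1$
\begin{equation}\label{small}
|1-q^m|\asymp\|m\phi\|+m|s|\quad\text{if }m|s|\leq1,\qquad\qquad |1-q^m|\asymp1\quad\text{if }m|s|\geq1.
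\end{equation}
The second estimate is clear. For the first, write $q^m=e^{-y}$ with $y=ms\pm2\pi i\|m\phi\|$. Since $|y|\leq1+\pi<2\pi$ we have $|1-e^{-y}|\asymp|y|$. Moreover $|y|\asymp\|m\phi\|+m|s|$, because the subsector stays away from the imaginary axis.

\subsection{The upper bound}

\begin{prop}\label{upper}
Let $\xi$ be unitary, and let $\Delta$ be a sector of angle less than $\pi$ bounded by non-active rays $r_1,r_2$. As $t\to\infty$ in a closed subsector of $\bH_{r_1}\cap\bH_{r_2}$ one has
\[|J_\Delta(t)|\lesssim S(|t|)+\log|t|.\]
\end{prop}

\begin{proof}
Put $T=|t|$. If $Z(\gamma)\in\Delta$ then $|X_\gamma|\leq e^{-c/T}$ on the subsector for some $c>0$, so each single term of $J_\Delta$ is $O(\log T)$. This is enough unless $\Delta$ contains one of the rays $\pm\bR_{>0}$. Changing the signs of $\beta$, $\delta$ and $t$ does not affect $S$, so we may assume that it contains $\bR_{>0}$. Then $s$ lies in a closed subsector of $\Re s>0$, and we can fix an integer $K$ such that $|as|\leq K\Re s$ there.

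Up to finitely many terms, $J_\Delta$ is the sum over the classes in the sets $G_n$ with $n>K$. Expanding the logarithms and summing over $n$, this is
\[-\sum_{m\geq1}\frac{q^{m(K+1)}}{m}\bigg(\frac{x^m-x^{-m}}{1-q^m}\cdot\beta-\frac{(x^m-1)(x^{-m}-1)\big(1+K(1-q^m)\big)}{(1-q^m)^2}\cdot\delta\bigg).\]
For $m\leq T$ we have $|x^{\pm m}-1|\lesssim\|m\theta\|+m/T$. By \eqref{small} the $m$th term is then
\[O\bigg(\frac1m\Big(1+\frac{\|m\theta\|^2}{\|m\phi\|^2+m^2/T^2}\Big)\bigg),\]
and these sum to $O(S(T)+\log T)$. For $m>T$ we use $|x^{\pm m}q^{mK}|\leq1$ to see that the $m$th term is $O(e^{-m\Re s}/m)$. These sum to $O(1)$.
\end{proof}

\subsection{The lower bound}

From now on we choose the basis so that $|\Re a|\leq\frac12$. Consider the products
\[\cB(s)=\prod_{n\geq1}\frac{1-xq^n}{1-x^{-1}q^n},\qquad \cD(s)=\prod_{n\geq1}\bigg(\frac{(1-xq^n)(1-x^{-1}q^n)}{(1-q^n)^2}\bigg)^{n}.\]
For any $\xi$ they are meromorphic, and not identically zero, on the half-plane where $|q|<1$.

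Suppose that $|\xi(\delta)|=1$, and let $g(T)$ be either $\log T$ or $T^\sigma$ with $\sigma>0$. We say that \emph{the products have growth $g$} if, on each closed subsector of $\Re s>0$, they have no zeroes or poles near $s=0$, and
\[\log|\cB(s)|=O\big(g(1/|s|)\big),\qquad\log|\cD(s)|=O\big(g(1/|s|)\big)\qquad\text{as }s\to0.\]

\begin{prop}\label{lower}
Let $\xi$ be unitary, and suppose that the products have growth $g$. Then $S(T)=O(g(T))$ in each of the following cases:
\begin{itemize}
\item[(a)] $g(T)=T^\sigma$ with $\sigma>1$;
\item[(b)] $\phi$ is irrational, and $g(T)$ is $\log T$ or $T^\sigma$ with $\sigma<1$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a narrow closed sector $\Sigma$ centered on $\bR_{>0}$, on which $|\Re(as)|\leq\frac34\Re s$. On $\Sigma$ we have
\[\log\cB=-\sum_{m\geq1}\frac{x^m-x^{-m}}{m}\cdot\frac{q^m}{1-q^m},\qquad
\log\cD=-\sum_{m\geq1}\frac{x^m+x^{-m}-2}{m}\cdot\frac{q^m}{(1-q^m)^2}.\]
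Putting $p=m\Re s$, Taylor's theorem gives
\begin{align*}
x^m-x^{-m}&=2i\sin(2\pi m\theta)+O\big(pe^{3p/4}\big),\\
x^m+x^{-m}-2&=-4\sin^2(\pi m\theta)-2iams\sin(2\pi m\theta)+O\big(p^2e^{3p/4}\big).
\end{align*}
Since $|q^m|=e^{-p}$ and $|1-q^m|\geq1-e^{-p}$, the errors contribute $O(e^{-p/8}/m)$ to the $m$th term of either series. Their total contribution is therefore $O(\log(1/|s|))$.

Introduce the holomorphic functions on $\Re s>0$ given by
\[f(s)=\sum_{m\geq1}\frac{2i\sin(2\pi m\theta)}{m}\cdot\frac{q^m}{1-q^m},\qquad
h(s)=\sum_{m\geq1}\frac{2\sin^2(\pi m\theta)}{m^2}\cdot\frac{1+q^m}{1-q^m}.\]
The derivative of $q^m/(1-q^m)$ with respect to $s$ is $-mq^m/(1-q^m)^2$. So as $s\to0$ in $\Sigma$,
\begin{equation}\label{fh}
\log\cB=-f+O\big(\log(1/|s|)\big),\qquad \log\cD=-h'-asf'+O\big(\log(1/|s|)\big).
\end{equation}
The first relation shows that $\Re f=O(g(1/|s|))$ on $\Sigma$. For real $s>0$, the sector contains a disc centered at $s$ with radius a fixed small multiple of $s$. The gradient estimate for the harmonic function $\Re f$ on this disc gives $sf'(s)=O(g(1/s))$. Let $u$ be the restriction of $\Re h$ to $\bR_{>0}$. Taking real parts in the second relation of \eqref{fh}, we obtain
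\begin{equation}\label{du}
u'(s)=O\big(g(1/s)\big)\qquad\text{as }s\to0.
\end{equation}

Now $u$ is a sum of non-negative terms:
\[u(s)=\sum_{m\geq1}\frac{2\sin^2(\pi m\theta)}{m^2}\cdot\frac{1-e^{-2ms}}{|1-q^m|^2}.\]
By \eqref{small}, the terms with $m\leq1/s$ have sum $\asymp sS(1/s)$, and the rest have sum $O(s)$. Thus
\begin{equation}\label{uS}
s\,S(1/s)\lesssim u(s)\lesssim s\,S(1/s)+s.
\end{equation}

In case (a), integrating \eqref{du} from $s$ to a fixed point gives $u(s)\lesssim s\,g(1/s)$. In case (b), the derivative $u'$ is integrable at $0$, so $u$ has a limit there. By \eqref{uS} and Proposition \ref{Sone}(i), this limit is zero. Integrating from $0$ to $s$ again gives $u(s)\lesssim s\,g(1/s)$. In both cases the result follows from \eqref{uS}.
\end{proof}

\begin{lemma}\label{zeroes}
If $|\xi(\delta)|=1$ and $|\xi(\beta)|\neq1$, then $\cD$ has a sequence of zeroes tending to $0$ in a closed subsector of $\Re s>0$.
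\end{lemma}

\begin{proof}
The product $\cD$ is unchanged under $\beta\mapsto-\beta$, so we can assume that $c=\log|\xi(\beta)|>0$. Write $\xi(\beta+n\delta)=e^{c+i\alpha_n}$ with $|\alpha_n|\leq\pi$. The factor $1-xq^n$ vanishes at $s_n=(c+i\alpha_n)/(n+a)$. For large $n$ these points lie in a fixed closed subsector of $\Re s>0$, where the denominators of $\cD$ do not vanish.
\end{proof}

\begin{cor}\label{res}
If $|\xi(\delta)|=1$ and the products have growth $\log T$, then $\xi$ is resonant.
\end{cor}

\begin{proof}
By Lemma \ref{zeroes}, $\xi$ is unitary. If $\phi$ is irrational, combine Proposition \ref{lower}(b) with Proposition \ref{Sone}(ii). If $\phi$ is rational, apply Proposition \ref{lower}(a) with $\sigma=3/2$ and compare with \eqref{rat}.
\end{proof}

\section{Proofs of the main theorems}

In this section we prove Theorems \ref{main} and \ref{order}. We keep the notation of Section \ref{jumps}.

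\subsection{Existence of solutions}

Consider any system of nonzero meromorphic functions $\Psi_{r,\lambda}$ satisfying (RH1). Let $\Delta$ be an acute sector containing $\bR_{>0}$, with non-active boundary rays $r_1,r_2$ in clockwise order. The set of active classes with $Z(\gamma)\in\Delta$ differs from $\bigcup_{n\geq1}G_n$ by a finite set. So by (RH1) and analytic continuation,
\begin{equation}\label{ratio}
\cB(s)=E_1(s)\cdot\frac{\Psi_{r_1,\beta^\vee}(1/s)}{\Psi_{r_2,\beta^\vee}(1/s)},\qquad
\cD(s)=E_2(s)\cdot\frac{\Psi_{r_1,\delta^\vee}(1/s)}{\Psi_{r_2,\delta^\vee}(1/s)},
\end{equation}
whenever $1/s\in\bH_{r_1}\cap\bH_{r_2}$ and $|q|<1$. Here $E_1,E_2$ are finite products of integer powers of functions $1-X_\gamma$. They are nonzero meromorphic functions on the whole $s$-plane. In particular they have no zeroes or poles on a punctured neighbourhood of $s=0$, and $\log|E_j|=O(\log(1/|s|))$ there. By taking $\Delta$ narrow, we can make $\bH_{r_1}\cap\bH_{r_2}$ contain any given closed subsector of the right half-plane.

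\begin{lemma}\label{delta}
If {\rm (RH1)} has a solution in nonzero meromorphic functions, then $|\xi(\delta)|=1$.
\end{lemma}

\begin{proof}
Suppose not. Changing the signs of $\beta$, $\delta$ and $t$ if necessary, we can assume that $c=\log|\xi(\delta)|>0$. Then $\cB$ and $\cD$ are defined on $\Re s>c$, and by \eqref{ratio} they continue meromorphically across every point $s_0$ of the line $\Re s=c$. Hence $\log|\cB|$ and $\log|\cD|$ are $O(\log(1/|s-s_0|))$ near $s_0$.

As functions of $s-s_0$, these are the products attached to the constant term whose values on $\beta$ and $\delta$ are $x(s_0)$ and $q(s_0)$. Since $|q(s_0)|=1$, Corollary \ref{res} shows that $x(s_0)q(s_0)^n=1$ for some $n\in\bZ$. Some $n$ must occur for uncountably many $s_0$. The entire function $xq^n=\xi(\beta+n\delta)e^{-(a+n)s}$ is then constant, which contradicts $a\notin\bZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
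Proposition \ref{sol}, applied in a basis with $\xi(\beta)=1$, shows that (iii) implies (i) and gives the formula. Uniqueness follows from Lemma \ref{unique}. Clearly (i) implies (ii). If (ii) holds, then $|\xi(\delta)|=1$ by Lemma \ref{delta}. By \eqref{ratio} and (RH3) the products have growth $\log T$, so Corollary \ref{res} gives (iii).
\end{proof}

\subsection{Weak solutions of least order}

\begin{prop}\label{best}
Let $\xi$ be unitary. There are $c_1,c_2\in\Gamma_{\leq1}\otimes\bC$ such that the functions $\tilde Y_r(t)-c_1t-c_2t^2$ define a weak solution of order at most $\rho(\xi)$.
\end{prop}

\begin{proof}
Put $p=\lfloor\rho(\xi)\rfloor+1\leq3$, and let $\sigma$ be any number with $\rho(\xi)<\sigma<p$. By Propositions \ref{weak}, \ref{Stwo} and \ref{upper}, any two non-active rays $r,r'$ satisfy
\begin{equation}\label{cob}
\tilde Y_r-\tilde Y_{r'}=O(|t|^\sigma)
\end{equation}
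as $t\to\infty$ in a closed subsector of $\bH_r\cap\bH_{r'}$.

Choose finitely many non-active rays $r_j$, and a smooth partition of unity $\chi_j$ on $\bC^*$ depending only on $\arg t$, with $\chi_j$ supported in a closed subsector of $\bH_{r_j}$. Let $F$ be a smooth function on $\bC$ which vanishes for $|t|\leq1$ and equals $\sum_j\chi_j\tilde Y_{r_j}$ for $|t|\geq2$. For large $t$ in a closed subsector of any $\bH_r$, the estimate \eqref{cob} gives
\[F-\tilde Y_r=\sum_j\chi_j\,(\tilde Y_{r_j}-\tilde Y_r)=O(|t|^\sigma),\qquad
\frac{\partial F}{\partial\bar t}=\sum_j\frac{\partial\chi_j}{\partial\bar t}\,(\tilde Y_{r_j}-\tilde Y_r)=O(|t|^{\sigma-1}).\]
Writing $dA$ for the area measure, define
\[V(t)=\frac{t^p}{\pi}\int_{\bC}\frac{\partial F}{\partial\bar\zeta}(\zeta)\,\frac{dA(\zeta)}{\zeta^p\,(t-\zeta)}.\]
Since $p-1<\sigma<p$, the function $|\zeta|^{\sigma-1-p}\,|1-\zeta|^{-1}$ is integrable on $\bC$. Rescaling $\zeta$ by $t$ shows that the integral converges, and that $|V(t)|\lesssim|t|^\sigma$.

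The kernel $1/(\pi t)$ is a fundamental solution of $\partial/\partial\bar t$, so $F-V$ is entire. It vanishes at $0$, and by Proposition \ref{weak} it is $O(|t|^{5/2}+|t|^\sigma)=o(|t|^3)$ at $\infty$. Hence $F-V=c_1t+c_2t^2$. Subtracting this polynomial from each $\tilde Y_r$ preserves (RH1) and (RH2), and
\[\tilde Y_r-c_1t-c_2t^2=(\tilde Y_r-F)+V=O(|t|^\sigma)\]
on closed subsectors of $\bH_r$. The functions $F$ and $V$ do not depend on $\sigma$, so we can let $\sigma$ decrease to $\rho(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
If $\xi$ is unitary, Proposition \ref{weak} gives a weak solution. Conversely, suppose that a weak solution exists. Then $|\xi(\delta)|=1$ by Lemma \ref{delta}. By \eqref{ratio}, the product $\cD$ has no zeroes near $s=0$ in any closed subsector of $\Re s>0$. So $|\xi(\beta)|=1$ by Lemma \ref{zeroes}. This proves (i).

For (ii), suppose that a weak solution has order less than $\rho(\xi)$. Choose $\sigma\neq1$ strictly between its order and $\rho(\xi)$. If $\phi$ is rational then $\rho(\xi)=2$, and we take $\sigma>1$. By \eqref{ratio} the products have growth $T^\sigma$, so $S(T)=O(T^\sigma)$ by Proposition \ref{lower}. This contradicts Proposition \ref{Stwo}. The rest of (ii) follows from Proposition \ref{best} and Lemma \ref{unique}.

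For (iii), recall that $\mu=1+\limsup\nu_k$, where $\nu_k=\log Q_{k+1}/\log Q_k$. Since $N_k\leq Q_{k+1}$, we have
\[\rho(\xi)\leq\limsup_{k\to\infty}\frac{2\nu_k-1}{\nu_k+1}=2-\frac3\mu.\]
By Lemma \ref{ostr}(ii), the inequality $N_k^2/Q_k\geq Q_k/9$ holds for infinitely many $k$. Hence $\rho(\xi)\geq\liminf\,(1+\nu_k)^{-1}=1/\mu$.
\end{proof}

\end{document}
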